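# Extremal graph-codes are uniform: a proof without the inverse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rancourt, Dodos and Tyros proved that extremal Hales–Jewett graph-codes are Gowers uniform of every order. Their proof uses the Tao–Ziegler inverse theorem and a partition theorem for nonclassical polynomials. We give a short elementary proof that uses neither. It needs only Cauchy–Schwarz arguments and a classical colouring lemma, whose proof is included.

## 1. Introduction

For a finite set $S$, let $K_S$ be the set of subsets of $S$ of size one or two, that is, the clique on $S$ with all its loops. Let $X_S=\mathbb F_2^{K_S}$ be the space of graphs on $S$ with loops allowed, and put $X_n=X_{[n]}$.

A family $A\subseteq X_n$ is a **code** if it contains no graphs $x\subseteq y$ with $y\setminus x=K_S$ for a nonempty $S$. These are the $\mathcal C^\circ$-HJ-codes of [RDT]. Write $\mu(A)$ for the density of $A$, and $\Delta_n$ for the largest density of a code in $X_n$.

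For a real function $f$ on a finite $\mathbb F_2$-vector space $G$, put
$$
u_d(f)=\|f\|_{U^d}^{2^d}=\mathbb E_{x\in G,\ h\in G^d}\prod_{s\in\{0,1\}^d}f(x+s\cdot h),
\qquad s\cdot h=\sum_i s_ih_i .
$$

**Theorem 1** ([RDT, Theorem 1.14]). *For every $d\ge2$ and $\varepsilon>0$ there is $n_0$ such that, for $n\ge n_0$, every code $A\subseteq X_n$ of density $\Delta_n$ satisfies $\|1_A-\mu(A)\|_{U^d}\le\varepsilon$.*

**Previous work.** Graph-codes were introduced by Alon [A]. The density polynomial Hales–Jewett conjecture predicts that $\Delta_n\to0$. To my knowledge this is open; see [Z] for recent work.

The only proof of Theorem 1 that I know is the original one. It applies the inverse theorem of Tao and Ziegler [TZ] to obtain a correlating nonclassical polynomial. It then almost partitions $X_n$ into subspaces on which that polynomial is constant. The partition uses the classification of nonclassical polynomials, a hypergraph Ramsey argument on their coefficients, a divisibility count and an iterated tiling.

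**What is new.** We prove Theorem 1 at full strength with no inverse theorem, no polynomial phases and no tiling. Let $\beta_d$ be the largest limiting value of $u_d$ over the centred indicators of asymptotically extremal codes. Trivially $\beta_1=0$, and we show directly that
$$
\beta_{d+1}\le\beta_d^2 .
$$

The idea is as follows. The numbers $u_d(f)$ and $u_{d+1}(f)$ are the mean and the mean square of the same function,
$$
C(h)=\mathbb E_x\prod_{s\in\{0,1\}^d}f(x+s\cdot h).
$$
A colouring argument makes a version of $C$ almost constant on a product of subspaces, so there its mean square is almost the square of its mean. If the code nearly maximises $u_{d+1}$, a projection inequality (Lemma 3) shows that passing to these subspaces barely lowers the mean square.

The new argument is in Sections 3 and 4. Section 5 proves the colouring lemma. For completeness, Section 6 gives a condensed proof of the other main result of [RDT], which concerns only $U^2$.

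## 2. Subspaces

Let $I_1,\dots,I_m\subseteq[n]$ be nonempty sets with $\max I_i<\min I_{i+1}$. Let $I$ be their union, and let $\pi:I\to[m]$ send $I_i$ to $i$. The *blow-up* of $w\in X_m$ is the graph $\tilde w$ with $\tilde w(e)=w(\pi(e))$ for $e\in K_I$, and $\tilde w(e)=0$ otherwise. The map $w\mapsto\tilde w$ is linear and injective. We call its image $W$ a *blow-up space of order $m$ with support $I$*.

As in [RDT], the only property of codes that we use is the following. If $A\subseteq X_n$ is a code and $a\in X_n$ vanishes on $K_I$, then
$$
\{w\in X_m:\ a+\tilde w\in A\}\ \text{ is a code.}\tag{1}
$$
Indeed, $w\mapsto a+\tilde w$ preserves inclusion and turns a difference $K_S$ into $K_{\pi^{-1}(S)}$.

Taking $I_i=\{i\}$ and averaging over $a$ gives $\Delta_n\le\Delta_m$ for $n\ge m$. Hence $\Delta_n$ decreases to a limit $\alpha$.

The next lemma is a form of the quadratic Hales–Jewett colouring theorem of Bergelson and Leibman [BL].

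**Lemma 2.** *For all $m,k,r\ge1$ there is $N$ such that every $r$-colouring of $X_N^k$ has a monochromatic set*
$$
(a_1+W)\times\dots\times(a_k+W),
$$
*where $W$ is a blow-up space of order $m$, with support $I$, and every $a_i$ vanishes on $K_I$.*

## 3. A projection inequality

Let $W$ be a subspace of a finite $\mathbb F_2$-vector space $G$. For $g:G\to\mathbb R$, let
$$
u_k(g;W)=\mathbb E_{x\in G,\ h\in W^k}\prod_{s\in\{0,1\}^k}g(x+s\cdot h).
$$
This is the average of $u_k$ over the restrictions of $g$ to the cosets of $W$. It is unchanged when $g$ is translated.

The Gowers–Cauchy–Schwarz inequality [G; TV, §11.1] states that
$$
\Big|\mathbb E_{x,h}\prod_{s\in\{0,1\}^k}g_s(x+s\cdot h)\Big|\le\prod_s\|g_s\|_{U^k}.
$$
By AM–GM, the right side is at most $2^{-k}\sum_su_k(g_s)$. Applying this on each coset of $W$ and averaging gives
$$
\Big|\mathbb E_{x\in G,\ h\in W^k}\prod_{s\in\{0,1\}^k}g_s(x+s\cdot h)\Big|\le\max_s u_k(g_s;W).\tag{2}
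$$
*Inequality (2) remains true if some of the $h_i$ range over $G$ instead of $W$.* To see this, write each such $h_i$ as $t_i+w_i$ with $t_i\in G$ and $w_i\in W$ independent and uniform. Fix the $t_i$ and absorb them into translations of the $g_s$.

**Lemma 3.** *Let $f_s:G\to\mathbb R$ satisfy $u_{d+1}(f_s;W)\le M$ for all $s\in\{0,1\}^d$. Put $C(h)=\mathbb E_{x\in G}\prod_sf_s(x+s\cdot h)$. Then*
$$
M-\mathbb E_{h\in W^d}\,C(h)^2\ \le\ 2^d\big(M-\mathbb E_{h\in G^d}\,C(h)^2\big).
$$

*Proof.* Let $J_i$ be the mean of $C^2$ on $W^i\times G^{d-i}$. It suffices to prove $M-J_i\le2(M-J_{i-1})$ for $1\le i\le d$.

For $s\in\{0,1\}^{d+1}$, define $f_s$ by ignoring the last coordinate of $s$. Then
$$
C(h_1,\dots,h_d)^2=\mathbb E_{x,h_{d+1}\in G}\prod_{s\in\{0,1\}^{d+1}}f_s(x+s\cdot h).
$$
Fix $i$, and for $b=0,1$ put
$$
F_b=\prod_{s\in\{0,1\}^{d+1}:\ s_i=b}f_s\Big(x+\sum_{j\ne i}s_jh_j\Big).
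$$
We regard $F_b$ as a function of $x\in G$, of $h_j\in W$ for $j<i$, and of $h_j\in G$ for $i<j\le d+1$. Inner products are taken with respect to the uniform probability measure.

Let $\Pi_W$ and $\Pi_G$ be the orthogonal projections that average the variable $x$ over its coset of $W$ and over $G$, respectively. Then
$$
J_i=\langle\Pi_WF_0,\Pi_WF_1\rangle,\qquad J_{i-1}=\langle\Pi_GF_0,\Pi_GF_1\rangle .
$$
Also $\|\Pi_WF_b\|^2=\mathbb E\,F_b(x)F_b(x+h_i)$, where $h_i$ ranges over $W$. This is an average of the kind bounded by (2), with $k=d+1$, so it is at most $M$. Since $\Pi_G=\Pi_G\Pi_W$, we obtain
$$
4J_{i-1}\le\|\Pi_G(F_0+F_1)\|^2\le\|\Pi_W(F_0+F_1)\|^2\le2M+2J_i .
$$
This rearranges to $M-J_i\le2(M-J_{i-1})$. ∎

## 4. Proof of Theorem 1

Call a code $A\subseteq X_n$ *$\eta$-extremal* if $n\ge1/\eta$ and $\mu(A)\ge\alpha-\eta$. Define
$$
\beta_d=\lim_{\eta\downarrow0}\ \sup\{u_d(1_A-\alpha):\ A\text{ is an $\eta$-extremal code}\}.
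$$
The limit exists by monotonicity. The densities of $\eta$-extremal codes tend to $\alpha$ as $\eta\to0$, and $u_1(f)=(\mathbb Ef)^2$. Hence $\beta_1=0$.

We prove below that $\beta_{d+1}\le\beta_d^2$, so that every $\beta_d$ is zero. This gives Theorem 1: a code $A\subseteq X_n$ of density $\Delta_n$ is $(1/n)$-extremal, and
$$
\|1_A-\mu(A)\|_{U^d}\le\|1_A-\alpha\|_{U^d}+(\Delta_n-\alpha).
$$

Fix $d\ge1$ and $0<\varepsilon<1$. Choose, in this order:

- $\eta\in(0,1)$ such that $u_k(1_A-\alpha)\le\beta_k+\varepsilon$ for all $\eta$-extremal codes $A$ and for $k=d,d+1$;
- $m\ge1/\eta$ such that $\Delta_m\le\alpha+\varepsilon\eta$;
- $N$ from Lemma 2, for order $m$, with $d+1$ factors and $\lceil2/\varepsilon\rceil$ colours.

By the definition of $\beta_{d+1}$, there is a code $A\subseteq X_n$, with $n$ as large as we wish, such that
$$
\mu(A)\ge\alpha-\varepsilon\eta/2
\qquad\text{and}\qquad
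u_{d+1}(f)\ge\beta_{d+1}-\varepsilon,\quad\text{where }f=1_A-\alpha .
$$

**Step 1: choose a block of vertices.** This is a standard conditional concentration argument; compare [DKT]. Take $x,h_1,\dots,h_{d+1}\in X_n$ independent and uniform, and put
$$
\Phi_1=1_A(x),\qquad \Phi_2=\prod_{s\in\{0,1\}^{d+1}}f(x+s\cdot h).
$$
Take $L=\lfloor n/N\rfloor$ disjoint intervals $B_j\subseteq[n]$ of length $N$. Let $R_j$ record the restrictions of $x,h_1,\dots,h_{d+1}$ to $K_{B_j}$.

The $R_j$ are independent, so the spaces of mean-zero functions of the different $R_j$ are mutually orthogonal. The projection of $\Phi_i$ onto the $j$th space is $D_{ij}=\mathbb E[\Phi_i\mid R_j]-\mathbb E\Phi_i$. By Bessel's inequality, some $j$ satisfies $\|D_{1j}\|_2^2+\|D_{2j}\|_2^2\le2/L$.

The variable $R_j$ is uniform on $|X_N|^{d+2}$ values, a number independent of $n$. Thus, if $n$ is large enough, $|D_{1j}|$ and $|D_{2j}|$ are at most $\varepsilon\eta/2$ everywhere. Writing $B=B_j$ and $R=R_j$, we have, for every value of $R$,
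$$
\mathbb E[\Phi_1\mid R]\ge\alpha-\varepsilon\eta,\qquad
\mathbb E[\Phi_2\mid R]\ge\beta_{d+1}-2\varepsilon .\tag{3}
$$

**Step 2: colour.** Write $X_n=X_B\oplus Z$, where $Z$ consists of the graphs vanishing on $K_B$. Define $c:X_B^{d+1}\to[-1,1]$ by
$$
c(y_0,\dots,y_d)=\mathbb E_{z\in Z}\prod_{s\in\{0,1\}^d}f\Big(z+y_0+\sum_{i=1}^ds_iy_i\Big).
$$
Split $[-1,1]$ into $\lceil2/\varepsilon\rceil$ intervals of length at most $\varepsilon$, and colour each tuple by the interval containing its value. Lemma 2 gives a blow-up space $W$ of order $m$ with support $I\subseteq B$, and graphs $a_0,\dots,a_d\in X_B$ vanishing on $K_I$, such that
$$
c\text{ varies by at most }\varepsilon\text{ on }(a_0+W)\times\dots\times(a_d+W).\tag{4}
$$
Put $G=W\oplus Z$. Note that $R$ determines the cosets of $G$ containing $x,h_1,\dots,h_{d+1}$. For $s\in\{0,1\}^d$, let $b_s=a_0+\sum_{i=1}^ds_ia_i$, and define $f_s:G\to[-1,1]$ by $f_s(y)=f(b_s+y)$.

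**Step 3: use extremality.** Fix $s$. For each $z\in Z$ the graph $b_s+z$ vanishes on $K_I$. By (1),
$$
A_z=\{w\in X_m:\ b_s+z+\tilde w\in A\}
$$
is a code. The mean of $\mu(A_z)$ over $z$ is the density of $A$ on $b_s+G$, which is at least $\alpha-\varepsilon\eta$ by (3).

Thus $\Delta_m-\mu(A_z)$ is nonnegative and has mean at most $2\varepsilon\eta$. By Markov's inequality, $A_z$ is $\eta$-extremal for all but a proportion $2\varepsilon$ of the $z$. Since $u_k(1_{A_z}-\alpha)\le1$ for every $z$, we get
$$
u_k(f_s;W)=\mathbb E_z\,u_k(1_{A_z}-\alpha)\le\beta_k+3\varepsilon\qquad(k=d,d+1).\tag{5}
$$

**Step 4: compare the mean and the mean square.** For $h\in G^d$, let $C(h)=\mathbb E_{y\in G}\prod_sf_s(y+s\cdot h)$. When $h\in W^d$,
$$
C(h)=\mathbb E_{w\in W}\,c(a_0+w,\,a_1+h_1,\dots,a_d+h_d).
$$
By (4), $C$ varies by at most $\varepsilon$ on $W^d$. By (2) and (5), its mean on $W^d$ has absolute value at most $\beta_d+3\varepsilon$. Therefore
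$$
\mathbb E_{h\in W^d}\,C(h)^2\le(\beta_d+4\varepsilon)^2 .
$$
On the other hand, expanding the square and using (3) gives
$$
\mathbb E_{h\in G^d}\,C(h)^2
=\mathbb E\big[\Phi_2\ \big|\ x\in a_0+G,\ \ h_i\in a_i+G\ (1\le i\le d),\ \ h_{d+1}\in G\big]
\ge\beta_{d+1}-2\varepsilon .
$$
By (5), Lemma 3 applies with $M=\beta_{d+1}+3\varepsilon$. It yields
$$
\beta_{d+1}+3\varepsilon-(\beta_d+4\varepsilon)^2\le2^d\cdot5\varepsilon .
$$
Letting $\varepsilon\to0$ gives $\beta_{d+1}\le\beta_d^2$. ∎

**Remark.** Only property (1) was used. The proof therefore applies unchanged to the HJ-hereditary properties of graph families considered at the end of [RDT, §6].

## 5. Proof of the colouring lemma

This section is classical. We use the polynomial induction of Bergelson and Leibman [BL], in the colour-focusing form due to Walters [W].

Let $Q$ be a finite abelian group. Call the elements of $Q_n=Q^{K_{[n]}}$ *words*, and regard $Q_n$ as a subgroup of $Q_{n+1}$ by extending words by zero.

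An *$l$-pattern* is a tuple $p=(p_0,\dots,p_l)\in Q^{l+1}$. For a finite set $S$ of integers greater than $l$, let $p[S]$ be the word that equals $p_0$ on $K_S$, equals $p_i$ on $\{i,j\}$ for $i\in[l]$ and $j\in S$, and is zero elsewhere. For a nonempty set $P$ of $l$-patterns, a *$P$-line* in $Q_n$ is a set
$$
a+P[S]=\{a+p[S]:p\in P\},
$$
where $\emptyset\ne S\subseteq[n]\setminus[l]$ and $a\in Q_n$ vanishes on $K_{[l]\cup S}$.

**Claim.** *For every $l\ge0$, $P$ and $r$, there is $n$ such that every $r$-colouring of $Q_n$ has a monochromatic $P$-line.*

*Proof.* Divide $P$ into classes according to the value of $p_0$. We induct lexicographically on the pair (number of classes, size of a smallest class), for all $l$ and $r$ at once. The case $|P|=1$ is trivial, so let $|P|\ge2$.

For $q\in P$, translation by the word $q\big[[n]\setminus[l]\big]$ carries $(P-q)$-lines to $P$-lines. So we may assume that the zero pattern belongs to a smallest class of $P$. Put $P^*=P\setminus\{0\}$.

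Call an $r$-colouring *bad* if it has no monochromatic $P$-line. A *$t$-fan* in $Q_n$ consists of a word $a$ and subsets $S_0=\emptyset,S_1,\dots,S_t$ of $[n]\setminus[l]$ such that:

- $a$ vanishes on each $K_{[l]\cup S_i}$;
- the $t+1$ sets $a+P^*[S_i]$ are monochromatic, in distinct colours.

We find $n_t$ such that every bad colouring of $Q_{n_t}$ has a $t$-fan. This proves the claim, since an $r$-fan cannot exist. For $t=0$, take $n_0=l$ and $a=0$.

Suppose $n=n_t$ has been found. For $p\in P^*$ and $T\subseteq[n]\setminus[l]$, extend $p$ to an $n$-pattern $p^T$ whose new entries are $p_0$ at the indices in $T$ and zero at the others. Then
$$
p[T\cup S]=p[T]+p^T[S]\qquad\text{whenever }\min S>n.\tag{6}
$$
Let $P'$ be the set of all these $p^T$. No new class appears in $P'$. The class with $p_0=0$ shrinks or disappears, because for its members $p^T$ does not depend on $T$. So the claim holds for $P'$. Let $n_{t+1}$ be the number it gives for $r^{|Q_n|}$ colours.

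Let $\chi$ be a bad colouring of $Q_{n_{t+1}}$. Recolour each word $x$ by the function $y\mapsto\chi(x+y)$ on $Q_n$. We obtain a $P'$-line $b+P'[S]$ and a colouring $\chi'$ of $Q_n$ such that
$$
\chi(b+p'[S]+y)=\chi'(y)\qquad(p'\in P',\ y\in Q_n).
$$
The word $b+p'[S]$ vanishes on $K_{[n]}$, so adding it carries $P$-lines in $Q_n$ to $P$-lines. Hence $\chi'$ is bad, and it has a $t$-fan $(a;S_0,\dots,S_t)$. By (6),
$$
\chi(a+b+p[S_i\cup S])=\chi'(a+p[S_i])\qquad(p\in P^*,\ 0\le i\le t).
$$
So the sets $a+b+P^*[S_i\cup S]$ are monochromatic in $t+1$ distinct colours. The word $a+b$ vanishes on each $K_{[l]\cup S_i\cup S}$. Since $\chi$ is bad, $\chi(a+b)$ is none of these colours. Thus $(a+b;\emptyset,S_0\cup S,\dots,S_t\cup S)$ is a $(t+1)$-fan. ∎

*Proof of Lemma 2.* Take $Q=X_m^k$, viewed as the group of maps $K_{[m]}\to\mathbb F_2^k$. Let $n$ be given by the claim for $l=0$, $P=Q$ and $r$ colours. Put $N=mn$, and identify $[N]$ with $[m]\times[n]$ in lexicographic order, with coordinate projections $\pi_1,\pi_2$. Define a linear map $\phi:Q_n\to X_N^k$ by
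$$
\phi(v)(e)=v\big(\pi_2(e)\big)\big(\pi_1(e)\big)\in\mathbb F_2^k .
$$
Pull the colouring back along $\phi$, and take a monochromatic line $a+Q[S]$. Its image is $\phi(a)+W^k$, where $W$ is the blow-up space defined by $I_i=\{i\}\times S$. Since $a$ vanishes on $K_S$, the tuple $\phi(a)$ vanishes on $K_{[m]\times S}$. ∎

## 6. The Fourier uniformity theorem

In this section graphs are loopless. Let $\mathcal H$ be a collection of nonempty graphs, each with an even number of edges. A family $A\subseteq\mathbb F_2^{\binom{[n]}2}$ is an *$\mathcal H$-code* if no sum of two of its members is isomorphic to a member of $\mathcal H$, ignoring isolated vertices. Let $\delta_n$ be the largest density of an $\mathcal H$-code. Averaging over sections shows that $\delta_n$ is nonincreasing.

**Theorem 4** ([RDT, Theorem 1.12]). *As $n\to\infty$, we have $\|1_A-\delta_n\|_{U^2}\to0$ uniformly over $\mathcal H$-codes $A$ of density $\delta_n$.*

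The proof is that of [RDT], with its two cases merged.

*Proof.* Let $m\ge2$ and $n\ge4^m$. For an $m$-set $S\subseteq[n]$, let $E_S$ be the group of graphs on $S$ with an even number of edges. Then $A$ has density at most $\delta_m$ on every coset $x+E_S$. Indeed, put $D=(A+x)\cap E_S$ and let $e$ be a single edge in $S$. The set $D\cup(D+e)$ is an $\mathcal H$-code on $S$, of density $|D|/|E_S|$.

Let $\chi(x)=(-1)^{|x\cap\xi|}$ be a nontrivial character. By the Erdős–Szekeres bound for Ramsey numbers, the graph $\xi$ is complete or empty on some $m$-set $S$. In either case $\chi$ is constant on the cosets of $E_S$, so
$$
0\le\mathbb E\big[(\delta_m-1_A)(1\pm\chi)\big]=\delta_m-\delta_n\mp\mathbb E[1_A\chi].
$$
Hence every Fourier coefficient of $f=1_A-\delta_n$ has modulus at most $\delta_m-\delta_n$. By Parseval's identity,
$$
\|f\|_{U^2}^4=\sum_\chi|\hat f(\chi)|^4\le(\delta_m-\delta_n)^2 .
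$$
Let $n\to\infty$ and then $m\to\infty$. ∎
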